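\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\inst}[1]{\langle #1\rangle}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\impR}{{\to_R}}
\newcommand{\impL}{{\to_L}}
\newcommand{\srv}{\mathsf{srv}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\out}{\mathsf{out}}
\allowdisplaybreaks

\title{Cut elimination by explicit infinite descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
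We prove cut elimination for Enqvist's non-wellfounded intuitionistic sequent calculus with ordinal variables. Every valid proof, of any sequent, reduces productively to a cut-free derivation, and this derivation is again valid. The theorem holds for a larger language than the original one, with interleaved fixpoints, impredicative second-order quantifiers and no positivity condition. It follows from a computability theorem for open proofs, relative to a wellfounded tree of ordinal variables. We then compare ordinal variables with threads. Up to identity expansion they give the same cut-free derivations as progressing threads. In the presence of cuts, they validate derivations that bouncing threads do not, while no countable annotation language that is sound for composition by cut covers all bouncing thread proofs.
\end{abstract}
\maketitle

\section{Introduction}

A non-wellfounded proof system replaces rules of induction and coinduction by infinite branches, subject to a global validity condition \cite{NW96,San02,BS11}. Cut elimination for such a system involves two claims. The reduction process must be \emph{productive}, so that it has a cut-free limit, and the limit must again be \emph{valid}. The second claim needs its own argument, since validity is not preserved under limits in general.

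For conditions based on threads of formulas, both claims are well understood. Fortier and Santocanale treated an additive calculus \cite{FS13}, and Baelde, Doumane and Saurin treated multiplicative-additive linear logic with fixpoints \cite{BDS16}. The latter result was extended to bouncing threads in \cite{BDKS22}, and to full linear, intuitionistic and classical logic by Saurin \cite{Sau23}. Recently Curzi and Leigh have given proofs by reducibility candidates in the multiplicative-additive case \cite{CL26}. They build on work of Afshari and Leigh on higher-order intuitionistic arithmetic with restricted fixpoints, and indicate that their method extends to that setting. Berardi et al.\ obtain strong convergence for an infinitary version of System~T under a trace condition \cite{BLKO26}.

A different validity condition, due to Dam, Gurov and Sprenger \cite{DG02,SD03}, annotates fixpoints with ordinal variables and asks for a descending chain of variables on each infinite branch. Such a chain can pass through cuts that break every thread, so the results above do not apply to it. Enqvist \cite{Enq26} gave this condition a Curry--Howard interpretation. His main theorem says that valid proofs are computable on closed arguments, for a language with strictly positive fixpoints and no interleaving. From it he derives normalization for closed proofs of finite data types. He leaves open cut elimination and the relation to bouncing threads. Related results in type theory concern termination of finite programs with sized types \cite{AP13,LR16} and infinitary normalization at strictly positive data types \cite{Cza18}. They do not give a valid infinite normal form at arbitrary types.

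In this paper we extend Enqvist's theorem to open proofs (Theorem~\ref{t:computable}) and deduce full cut elimination with preservation of validity (Theorem~\ref{t:cutelim}). The end sequent is arbitrary: it may contain hypotheses, free ordinal variables and ordinal quantifiers. We also allow interleaved fixpoints and second-order quantifiers, and we drop positivity altogether. A non-positive fixpoint is then read as an inflationary or deflationary one, an idea we take from Abel and Pientka \cite{Abe12,AP13}. The theorem concerns one deterministic reduction strategy, which extends the call-by-name evaluation of \cite{Enq26}.

The proof combines Girard's candidates \cite{GLT89} with the argument by reflection of uncomputability used in \cite{Das20,CD23,Enq26}. As in \cite{BDS16}, a hypothetical bad branch of the limit is turned into a model. What is new is the model. The ordinal variables introduced along a bad branch form a wellfounded tree, and we use these variables themselves as semantic ordinals, placing them below all the actual ordinals that interpret the constant $\infty$. Computability in this model forces the branch to be finite. Productivity and validity thus come from a single descent argument, and no formula has to be traced through a reduction sequence.

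Section~\ref{s:threads} takes up Enqvist's questions about threads. Their answers depend on what it means for one proof to represent another. At the level of normal forms, ordinal variables and progressing threads agree (Corollary~\ref{c:same}). At the level of proof trees, a valid proof need not satisfy the bouncing thread condition, and no countable syntax of annotations accounts compositionally for all derivations that do (Proposition~\ref{p:notbouncing} and Corollary~\ref{c:nogo}).

\section{Proof system}

\subsection{Formulas}

We use countably many propositional variables $X,Y,\dots$ and ordinal variables $a,b,\dots$. An \emph{ordinal term} $\alpha,\beta,\dots$ is an ordinal variable or the constant $\infty$. Formulas, taken up to renaming of bound variables, are given by
\begin{align*}
A ::={}& X \mid \top \mid A\vee A \mid A\wedge A \mid A\to A\\
&\mid \mu^\alpha X.A \mid \exists a{<}\alpha.A \mid \exists X.A\\
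&\mid \nu^\alpha X.A \mid \forall a{<}\alpha.A \mid \forall X.A
\end{align*}
with no side conditions. We call the formulas on the second line \emph{$\Sigma$-formulas} and those on the third line \emph{$\Pi$-formulas}. The letter $Q$ ranges over both kinds, and the term $\alpha$, if present, is the \emph{bound} of $Q$. For $\eta\in\{\mu,\nu\}$ and $\mathsf q\in\{\exists,\forall\}$, the \emph{instances} $Q\inst t$ are defined by
\[
(\eta^\alpha X.A)\inst\beta=A[\eta^\beta X.A/X],\qquad
(\mathsf q a{<}\alpha.A)\inst\beta=A[\beta/a],\qquad
(\mathsf q X.A)\inst B=A[B/X].
\]
For every substitution $\sigma$ we have $(Q\inst t)\sigma=(Q\sigma)\inst{t\sigma}$.

\subsection{Constraints and sequents}

A \emph{constraint} $\cO$ is a finite tree with root $\infty$ whose other vertices are distinct ordinal variables. For vertices $\alpha,\beta$ we write $\cO\Vdash\beta<\alpha$ if $\alpha=\infty$ or $\beta$ is a proper descendant of $\alpha$. This relation is transitive, and it includes $\infty<\infty$.

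A \emph{sequent} $\cO;\Gamma\vdash A$ consists of a constraint, a finite set $\Gamma$ of declarations $x:B$ of distinct variables, and a formula $A$. All its free ordinal variables must belong to $\cO$.

\subsection{Proof rules}

We give the rules together with a term notation. Each premiss inherits the constraint $\cO$ and context $\Gamma$ of the conclusion, and only additions to these are displayed. A side condition $(x:A)$ means that $x:A$ belongs to $\Gamma$.
\begin{gather*}
\frac{}{\vdash\id(x):A}\,(x:A)\qquad
\frac{}{\vdash\top_R:\top}\qquad
\frac{\vdash u_1:A_1\ \ \cdots\ \ \vdash u_n:A_n\qquad \vec y:\vec A\vdash v:C}{\vdash\cut(\vec u,\vec y.v):C}\\[1ex]
\frac{\vdash u:A_i}{\vdash\vee_R^i(u):A_0\vee A_1}\qquad
\frac{y_0:A_0\vdash v_0:C\qquad y_1:A_1\vdash v_1:C}{\vdash x\cdot\vee_L(y_0.v_0,y_1.v_1):C}\,(x:A_0\vee A_1)\\[1ex]
\frac{\vdash u_0:A_0\qquad\vdash u_1:A_1}{\vdash\wedge_R(u_0,u_1):A_0\wedge A_1}\qquad
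\frac{y_0:A_0,\ y_1:A_1\vdash v:C}{\vdash x\cdot\wedge_L(y_0y_1.v):C}\,(x:A_0\wedge A_1)\\[1ex]
\frac{y:A_0\vdash u:A_1}{\vdash\impR(y.u):A_0\to A_1}\qquad
\frac{\vdash u:A_0\qquad y:A_1\vdash v:C}{\vdash x\cdot\impL(u,y.v):C}\,(x:A_0\to A_1)\\[1ex]
\frac{\vdash u:Q\inst t}{\vdash\Sigma_R(t,u):Q}\qquad
\frac{e;\ y:Q\inst e\vdash v:C}{\vdash x\cdot\Sigma_L(e\,y.v):C}\,(x:Q)\qquad\text{for $\Sigma$-formulas }Q\\[1ex]
\frac{e\vdash u:Q\inst e}{\vdash\Pi_R(e.u):Q}\qquad
\frac{y:Q\inst t\vdash v:C}{\vdash x\cdot\Pi_L(t,y.v):C}\,(x:Q)\qquad\text{for $\Pi$-formulas }Q
\end{gather*}
Here $t$ is a \emph{witness} for $Q$ in $\cO$ and $e$ is an \emph{eigenvariable}, in the following sense.
\begin{itemize}
\item If $Q$ has bound $\alpha$, then $t$ is an ordinal term with $\cO\Vdash t<\alpha$, and $e$ is an ordinal variable outside $\cO$, which the premiss adds to $\cO$ as a child of $\alpha$.
\item Otherwise $t$ is a formula whose free ordinal variables are in $\cO$, and $e$ is a propositional variable not free in the conclusion. The constraint is unchanged.
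\end{itemize}
When $Q$ is a fixpoint formula we also call the last four rules $\mu_R,\mu_L,\nu_R,\nu_L$.

\begin{defi}
A \emph{derivation} is a possibly infinite tree built from these rules. It is \emph{valid}, or a \emph{proof}, if every infinite branch has a \emph{descending chain}: a sequence $a_0,a_1,\dots$ of ordinal variables such that each inequality $a_{i+1}<a_i$ holds in some constraint on the branch.
\end{defi}

The constraints along a branch increase, so their union is a tree. The branch has a descending chain exactly when this tree has an infinite branch.

The system of \cite{Enq26} has explicit weakening and contraction. Its proofs become proofs in our sense if we pad the contexts, read weakening as a cut with $n=0$, and read contraction as a cut against two identity axioms. Conversely, each of our inferences can be put in that format by adding finitely many weakenings and contractions. This creates no cuts and changes no constraints.

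\subsection{Example: descent through a cut}\label{s:example}

Write $T^\alpha$ for $\nu^\alpha X.X$. Define derivations $\mathsf{copy}_b(x)$ of $x:T^b\vdash T^b$ and $u_\alpha$ of $\vdash T^\alpha$ corecursively by
\[
\mathsf{copy}_b(x)=\nu_R\bigl(b'.\,x\cdot\nu_L(b',y.\mathsf{copy}_{b'}(y))\bigr),\qquad
u_\alpha=\nu_R\bigl(b.\,\cut(u_b,x.\mathsf{copy}_b(x))\bigr).
\]
On every branch of $u_\infty$ each eigenvariable after the first is a child of the preceding one, so $u_\infty$ is a proof. It is the skeleton of the stream definition $\mathit{nats}=0::\mathit{map}\ \mathit{succ}\ \mathit{nats}$. We shall see that neither progressing nor bouncing threads validate it.

\section{Cut reductions}

We record pending cuts and substitutions in environments, in the manner of Krivine's machine \cite{Kri07}. Each reduction then inspects only the last rule of one or two derivations.

\subsection{Closures and states}

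\begin{defi}
\emph{Closures} and their types are defined inductively.
\begin{itemize}
\item A \emph{name} is a variable $z$ tagged with a formula $A$. It is a closure of type $A$.
\item Let $u$ derive $\cO;\Gamma\vdash A$. An \emph{environment} $E$ for $u$ sends the variables of $\cO$ to ordinal terms, all propositional variables to formulas, and each $x:B$ in $\Gamma$ to a closure of type $BE$. Here $BE$ is the result of applying the first two parts of $E$ as a substitution. Then $u[E]$ is a closure of type $AE$.
\end{itemize}
A \emph{value} is a closure $u[E]$ in which $u$ ends with a right rule, including $\top_R$. If $u=x\cdot k$ ends with a left rule with principal formula $B$ and succedent $C$, and $E$ is an environment for $u$, then $k[E]$ is a \emph{frame} from $BE$ to $CE$.

A \emph{state} of type $A_n$ is a list $c*f_1*\dots*f_n$, with $n\geq0$, where $c$ is a closure of type $A_0$ and $f_i$ is a frame from $A_{i-1}$ to $A_i$. In particular every closure is a state.
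\end{defi}

These are notations for derivations. A name stands for an identity axiom. The closure $u[E]$ stands for the multicut of the $E(x)$ against a substitution instance of $u$. The state $s*f$ stands for a cut of $s$ against the principal formula of the left rule $f$. The next definition says which sequents a state derives in this way.

\begin{defi}
A state \emph{fits} $\cP;\Delta\vdash C$ if it has type $C$, its names are declared in $\Delta$ with their types, and every environment $E$ occurring in it at any depth satisfies the following, where $\cO$ is the constraint on which $E$ is defined:
\begin{itemize}
\item the terms and formulas substituted by $E$ have their free ordinal variables in $\cP$;
\item $\cO\Vdash\beta<\alpha$ implies $\cP\Vdash\beta E<\alpha E$.
\end{itemize}
\end{defi}

\subsection{Reduction rules}

Let $\pi$ range over possibly empty lists of frames. The \emph{silent} rules reduce an identity, merge two multicuts, select a cut formula, or perform a principal reduction:
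\begin{align*}
\id(x)[E]*\pi&\longrightarrow E(x)*\pi\\
\cut(\vec u,\vec y.v)[E]*\pi&\longrightarrow v[E,\vec y:=\vec u[E]]*\pi\\
(x\cdot k)[E]*\pi&\longrightarrow E(x)*k[E]*\pi\\
\vee_R^i(u)[D]*\vee_L(y_0.v_0,y_1.v_1)[E]*\pi&\longrightarrow v_i[E,y_i:=u[D]]*\pi\\
\wedge_R(u_0,u_1)[D]*\wedge_L(y_0y_1.v)[E]*\pi&\longrightarrow v[E,y_0:=u_0[D],y_1:=u_1[D]]*\pi\\
\impR(x.u)[D]*\impL(u',y.v)[E]*\pi&\longrightarrow v[E,y:=u[D,x:=u'[E]]]*\pi\\
\Sigma_R(t,u)[D]*\Sigma_L(e\,y.v)[E]*\pi&\longrightarrow v[E,e:=tD,y:=u[D]]*\pi\\
\Pi_R(e.u)[D]*\Pi_L(t,y.v)[E]*\pi&\longrightarrow v[E,y:=u[D,e:=tE]]*\pi
\end{align*}
In \cite{Enq26} only $\infty$ is ever substituted for an eigenvariable. Here any witness can be.

The \emph{output} rules move one inference below all pending cuts. The result is an inference whose premisses are states. Primed letters are new names of the appropriate types, or new eigenvariables.
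\begin{align*}
z&\Longrightarrow\id(z)\\
\top_R[E]&\Longrightarrow\top_R\\
\vee_R^i(u)[E]&\Longrightarrow\vee_R^i(u[E])\\
\wedge_R(u_0,u_1)[E]&\Longrightarrow\wedge_R(u_0[E],u_1[E])\\
\impR(y.u)[E]&\Longrightarrow\impR(y'.\,u[E,y:=y'])\\
\Sigma_R(t,u)[E]&\Longrightarrow\Sigma_R(tE,u[E])\\
\Pi_R(e.u)[E]&\Longrightarrow\Pi_R(e'.\,u[E,e:=e'])\\
z*\vee_L(y_0.v_0,y_1.v_1)[E]*\pi&\Longrightarrow z\cdot\vee_L\bigl(y_i'.\,v_i[E,y_i:=y_i']*\pi\bigr)_{i=0,1}\\
z*\wedge_L(y_0y_1.v)[E]*\pi&\Longrightarrow z\cdot\wedge_L(y_0'y_1'.\,v[E,y_0:=y_0',y_1:=y_1']*\pi)\\
z*\impL(u,y.v)[E]*\pi&\Longrightarrow z\cdot\impL(u[E],\ y'.\,v[E,y:=y']*\pi)\\
z*\Sigma_L(e\,y.v)[E]*\pi&\Longrightarrow z\cdot\Sigma_L(e'y'.\,v[E,e:=e',y:=y']*\pi)\\
z*\Pi_L(t,y.v)[E]*\pi&\Longrightarrow z\cdot\Pi_L(tE,\ y'.\,v[E,y:=y']*\pi)
\end{align*}

\begin{prop}\label{p:subject}
Exactly one rule applies to each state $s$. Suppose $s$ fits a sequent $S$. If $s\longrightarrow s'$, then $s'$ fits $S$. If an output rule applies and the new variables are fresh for $S$, it gives a correct inference with conclusion $S$, and the resulting states fit its premisses.
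\end{prop}

\begin{proof}
If a value is followed by a frame, their principal formulas agree after substitution, so a principal reduction applies. Every other state is visibly covered by exactly one rule. Types are preserved because instances commute with substitution and eigenvariables are not free in conclusions.

Let $\cP$ be the constraint of $S$. By the definition of fitting, an environment $E$ in $s$ sends a witness for $Q$ to a witness for $QE$ in $\cP$. So the output inferences are correct.

It remains to consider an environment $E$ on $\cO$ that is extended by $e:=\beta$, where $e$ is a new child of $\alpha$. In each such case $\beta<\alpha E$ holds in the resulting constraint. In a principal reduction this is because $\beta$ is a witness for the cut formula, whose bound is $\alpha E$. In an output step it is because $\beta$ is added to $\cP$ as a child of $\alpha E$. The other new inequalities are $e<\gamma$ with $\cO\Vdash\alpha<\gamma$, and these are preserved by transitivity.
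\end{proof}

\begin{defi}
Let $u$ derive $S=(\cO;\Gamma\vdash A)$. Let $E_0$ be the identity substitution together with the map sending each $x:B$ in $\Gamma$ to the name $x$ of type $B$. The \emph{run} of $u$ is the tree of pairs (state, sequent) generated from $(u[E_0],S)$ by Proposition~\ref{p:subject}, with a fixed way of choosing fresh variables.

We call $u$ \emph{productive} if every infinite path of its run has infinitely many output steps. In that case the output inferences form a cut-free derivation of $S$, the \emph{normal form} $\nf(u)$.
\end{defi}

Each finite part of $\nf(u)$ is computed from a finite part of $u$, by an algorithm that does not depend on $u$. A cut-free derivation is its own normal form, up to renaming.

\section{Computability and cut elimination}

Until Section~\ref{s:cutelim} we fix a tree $V$ with root $\infty$ whose other vertices are distinct ordinal variables. It may be infinite, but we assume that it is \emph{wellfounded}, that is, it has no infinite branch.

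\subsection{Candidates}

If $Q$ has a bound, the variables \emph{available} for $Q$ are the children of that bound in $V$; there may be none. If $Q$ has no bound, all propositional variables are available for it.

The \emph{successors} of a state $s$ are defined as follows. If $s\longrightarrow s'$, then $s'$ is the only successor. Otherwise the successors are all the states that can appear as premisses in the output rule for $s$, where
\begin{itemize}
\item a new name may be any name of the right type, and
\item a new eigenvariable may be any variable available for the principal formula of the output inference.
\end{itemize}
No freshness is required here. The first premiss of an output $\impL$ is a \emph{side} successor, and all other successors are \emph{main} successors. A state is \emph{terminating} if no infinite sequence of successors starts from it.

\begin{defi}
Let $W$ be a set of terminating values of type $A$. We write $\overline W$ for the least set of states of type $A$ that contains $W$ and is closed under the following rule: if $s$ is not a value, all its main successors are in $\overline W$, and its side successor (if any) is terminating, then $s\in\overline W$.

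A set $R$ of this form is a \emph{candidate} of type $A$, \emph{generated} by $W$, and we write $|R|=A$.
\end{defi}

By induction on this definition, all members of a candidate are terminating, and $\overline W$ is monotone in $W$. A candidate contains every name of its type, since a name has no successors. It contains $s$ whenever it contains some $s'$ with $s\longrightarrow s'$. Every formula is the type of some candidate, since $W$ may be empty.

\begin{lem}\label{l:frame}
Let $\overline W$ and $R$ be candidates of types $A$ and $C$, and let $f$ be a frame from $A$ to $C$. If $c*f\in R$ whenever $c$ is a member of $W$ or a name of type $A$, then $s*f\in R$ for all $s\in\overline W$.
\end{lem}

\begin{proof}
By induction on $s\in\overline W$. Members of $W$ and names are covered by the assumption. Any other $s$ is neither a value nor a name, so the same rule applies to $s$ and to $s*f$, with $\pi$ replaced by $\pi*f$. Hence $s*f$ has the same side successor as $s$, and its main successors are the states $s'*f$ for main successors $s'$ of $s$. These are in $R$ by the induction hypothesis. As $s*f$ is not a value, it belongs to $R$.
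\end{proof}

We next define operations on candidates. A \emph{family} for $Q$ is a set $\cI$ of pairs $(t,R)$, with $R$ a candidate of type $Q\inst t$, such that every variable available for $Q$ occurs as a first component. In the following table, the candidate on the left is generated by all values of its type that have the form described on the right. The type of $R_0\circ R_1$ is $|R_0|\circ|R_1|$, and the type of $Q(\cI)$ is $Q$.
\[
\begin{array}{l@{\qquad}l}
R_0\vee R_1&\vee_R^i(u)[D]\text{ with }u[D]\in R_i\\[.3ex]
R_0\wedge R_1&\wedge_R(u_0,u_1)[D]\text{ with }u_0[D]\in R_0\text{ and }u_1[D]\in R_1\\[.3ex]
R_0\to R_1&\impR(y.u)[D]\text{ with }u[D,y:=c]\in R_1\text{ for all closures }c\in R_0\\[.3ex]
Q(\cI),\ Q\text{ a $\Sigma$-formula}&\Sigma_R(t,u)[D]\text{ with }u[D]\in R\text{ for some }(tD,R)\in\cI\\[.3ex]
Q(\cI),\ Q\text{ a $\Pi$-formula}&\Pi_R(e.u)[D]\text{ with }u[D,e:=t]\in R\text{ for all }(t,R)\in\cI
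\end{array}
\]
These values are terminating, as required, because each of their successors lies in a candidate. For $\impR$ this uses that $R_0$ contains all names of its type. For $\Pi_R$ it uses that $\cI$ covers all available variables.

\subsection{Definition of computability}

There are at most $2^{\aleph_0}$ states. Let $\kappa$ be the least cardinal above $2^{\aleph_0}$, and let $\Omega=\kappa+\omega$.

A \emph{size} is either a variable of $V$ or an ordinal $\leq\Omega$. We write $d\prec r$ in three cases: $d,r$ are variables and $d$ is a proper descendant of $r$; $d$ is a variable and $r$ is an ordinal; or $d,r$ are ordinals and $d<r$. This relation is transitive, and it is wellfounded because $V$ is. Each size has an underlying ordinal term, namely $|r|=r$ for a variable and $|r|=\infty$ for an ordinal.

A \emph{valuation} $\rho$ assigns sizes to some ordinal variables and candidates to all propositional variables. We put $\rho(\infty)=\Omega$. Composing $\rho$ with $|\cdot|$ gives a substitution $|\rho|$.

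\begin{defi}\label{d:sem}
For $\rho$ defined on the free ordinal variables of $A$, we define a candidate $\sem A_\rho$ of type $A|\rho|$ by recursion on $A$. The candidate $\sem\top_\rho$ is generated by all values of type $\top$, and
\[
\sem X_\rho=\rho(X),\qquad
\sem{A\circ B}_\rho=\sem A_\rho\circ\sem B_\rho,\qquad
\sem Q_\rho=(Q|\rho|)\bigl(\cI(Q,\rho)\bigr).
\]
For quantifiers the family $\cI(Q,\rho)$ is given by
\begin{align*}
\cI(\mathsf q a{<}\alpha.A,\rho)&=\{(|d|,\sem A_{\rho[a:=d]}): d\prec\rho(\alpha)\},\\
\cI(\mathsf q X.A,\rho)&=\{(|R|,\sem A_{\rho[X:=R]}): R\text{ a candidate}\}.
\end{align*}
For $Q=\eta^\alpha X.A$, let $Q_r$ be $Q|\rho|$ with its bound replaced by $|r|$. By recursion on the size $r$, put
\[
\cI_r=\{(|d|,\sem A_{\rho[X:=M_d]}): d\prec r\},\qquad M_r=Q_r(\cI_r).
\]
Then $\cI(Q,\rho)=\cI_{\rho(\alpha)}$, so that $\sem Q_\rho=M_{\rho(\alpha)}$.
\end{defi}

These sets are families, since every child $b$ of $|r|$ in $V$ satisfies $b\prec r$ and $|b|=b$. This is the reason for placing the variables of $V$ below all ordinals.

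\begin{prop}[Substitution]\label{p:subst}
The candidate $\sem A_\rho$ depends only on the values of $\rho$ at the free variables of $A$. Moreover
\[
\sem{A[\beta/a]}_\rho=\sem A_{\rho[a:=\rho(\beta)]}\qquad\text{and}\qquad
\sem{A[B/X]}_\rho=\sem A_{\rho[X:=\sem B_\rho]}.
\]
\end{prop}

\begin{proof}
By induction on $A$, with a side induction on $r$ showing that the two sequences $M_r$ agree in the fixpoint case. The term $\beta=\infty$ needs no separate treatment, because Definition~\ref{d:sem} uses a bound $\alpha$ only through $\rho(\alpha)$.
\end{proof}

The rules use the inequality $\infty<\infty$, although $\Omega\not\prec\Omega$. The next proposition resolves this. Call two valuations with the same domain \emph{$n$-close} if they differ only at ordinal variables to which both assign ordinals $\geq\kappa+n$. Such valuations induce the same substitution. The \emph{depth} of a formula is the nesting depth of its ordinal quantifiers.

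\begin{prop}[Stabilization]\label{p:stable}
If $A$ has depth at most $n$ and $\rho,\rho'$ are $n$-close, then $\sem A_\rho=\sem A_{\rho'}$.
\end{prop}

\begin{proof}
By induction on $A$, for all $n$. Only formulas with a bound need an argument.

Let $A=\mathsf q a{<}\alpha.B$, so that $n\geq1$. By symmetry it suffices to show $\cI(A,\rho)\subseteq\cI(A,\rho')$. Take $d\prec\rho(\alpha)$. If $d\prec\rho'(\alpha)$, let $d'=d$. Otherwise $\rho(\alpha)\neq\rho'(\alpha)$, so both are ordinals $\geq\kappa+n$, and $d$ is an ordinal $\geq\rho'(\alpha)$. In this case let $d'=\kappa+(n-1)$. Either way $d'\prec\rho'(\alpha)$ and $|d'|=|d|$, and the valuations $\rho[a:=d]$ and $\rho'[a:=d']$ are $(n-1)$-close. By the induction hypothesis, $d$ and $d'$ contribute the same pair.

Let $A=\eta^\alpha X.B$. By the induction hypothesis for $B$ and induction on $r$, the two valuations give the same $\cI_r$ and $M_r$. It remains to show that $M_\zeta$ is constant for ordinals $\zeta\geq\kappa$. For ordinals $\zeta$ the formula $Q_\zeta$ is constant and $\cI_\zeta$ increases with $\zeta$. So $M_\zeta$ increases if $\eta=\mu$ and decreases if $\eta=\nu$; this does not require $X$ to be positive in $B$. As there are fewer than $\kappa$ states, $M_\xi=M_{\xi+1}$ for some $\xi<\kappa$. Now let $\zeta>\xi$, and suppose inductively that $M_\theta=M_\xi$ whenever $\xi\leq\theta<\zeta$. Then $\cI_\zeta=\cI_{\xi+1}$, and so $M_\zeta=M_{\xi+1}=M_\xi$.
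\end{proof}

A valuation $\rho$ is \emph{faithful} to $\cO$ if it assigns sizes to exactly the variables of $\cO$, and $\rho(a)\prec\rho(b)$ for all variables $a,b$ with $\cO\Vdash a<b$. The \emph{range} of $Q$ under $\rho$ is the set of sizes $d\prec\rho(\alpha)$ if $Q$ has bound $\alpha$, and the set of all candidates otherwise.

\begin{prop}\label{p:inst}
Let $\rho$ be faithful to $\cO$, and let the free ordinal variables of $Q$ be in $\cO$.
\begin{enumerate}
\item If $e$ is a variable of the appropriate sort that is not free in $Q$, then $\cI(Q,\rho)$ consists of the pairs $(|d|,\sem{Q\inst e}_{\rho[e:=d]})$ with $d$ in the range of $Q$.
\item If $t$ is a witness for $Q$ in $\cO$, then $(t|\rho|,\sem{Q\inst t}_\rho)\in\cI(Q,\rho)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from Proposition~\ref{p:subst}, using $\sem{\eta^eX.A}_{\rho[e:=d]}=M_d$ in the fixpoint case.

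For (2) we apply (1) and Proposition~\ref{p:subst} with a suitable $d$. If $t$ is a formula, take $d=\sem t_\rho$. If $Q$ has bound $\alpha$ and $\rho(t)\prec\rho(\alpha)$, take $d=\rho(t)$. By faithfulness, the only remaining case is $\alpha=\infty$ and $\rho(t)=\Omega$. Then take $d=\kappa+n$, where $n$ is the depth of $Q\inst e$. We have $d\prec\Omega$ and $|d|=\infty=t|\rho|$, and Proposition~\ref{p:stable} gives
\[
\sem{Q\inst e}_{\rho[e:=d]}=\sem{Q\inst e}_{\rho[e:=\Omega]}=\sem{Q\inst t}_\rho.\qedhere
\]
\end{proof}

\begin{defi}
Let $u$ derive $\cO;\Gamma\vdash C$. An \emph{input} for $u$ is a pair $(\rho,E)$ such that $\rho$ is faithful to $\cO$, $E$ is an environment for $u$ whose substitution is $|\rho|$, and $E(x)\in\sem B_\rho$ for all $x:B$ in $\Gamma$. We say that $u$ \emph{fails} on this input if $u[E]\notin\sem C_\rho$. We call $u$ \emph{computable over $V$} if it fails on no input.
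\end{defi}

\subsection{Reflection of failure}

\begin{lem}\label{l:reflect}
If a derivation of $\cO;\Gamma\vdash C$ fails on an input $(\rho,E)$, then one of its immediate subderivations fails on an input $(\rho',E')$ such that $\rho'$ agrees with $\rho$ on $\cO$.
\end{lem}

\begin{proof}
Call the derivation $p$, and assume that no immediate subderivation fails on such an input. We show $p[E]\in\sem C_\rho$ by cases on the last rule.

One observation serves both rules with an eigenvariable $e$. If $d$ is in the range of the principal formula, then $\rho[e:=d]$ agrees with $\rho$ on $\cO$, and it is faithful to the constraint of the premiss because $\prec$ is transitive. It also interprets the formulas of the conclusion as $\rho$ does, because $e$ is not free in them.

\medskip\noindent\textbf{Identity and cut.}
We have $\id(x)[E]\longrightarrow E(x)\in\sem C_\rho$. For $p=\cut(\vec u,\vec y.v)$, the assumption gives $u_i[E]\in\sem{A_i}_\rho$ for each $i$. So $\rho$ and $E'=(E,\vec y:=\vec u[E])$ form an input for $v$, and $p[E]\longrightarrow v[E']\in\sem C_\rho$.

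\medskip\noindent\textbf{Right rules.}
We check that $p[E]$ is a generating value of $\sem C_\rho$. For $\top_R$ this is trivial. For $\vee_R$ and $\wedge_R$, apply the assumption to $(\rho,E)$. For $\impR(y.u)$, apply it to $\rho$ and $(E,y:=c)$ for each closure $c\in\sem{A_0}_\rho$.

For $\Sigma_R(t,u)$, the assumption gives $u[E]\in\sem{Q\inst t}_\rho$, and $(tE,\sem{Q\inst t}_\rho)\in\cI(Q,\rho)$ by Proposition~\ref{p:inst}(2). For $\Pi_R(e.u)$, it gives
\[
u[E,e:=|d|]\in\sem{Q\inst e}_{\rho[e:=d]}
\]
for every $d$ in the range of $Q$. By Proposition~\ref{p:inst}(1), this is the required condition.

\medskip\noindent\textbf{Left rules.}
Let $p=x\cdot k$ with $x:A$, and put $f=k[E]$. Then $p[E]\longrightarrow E(x)*f$ and $E(x)\in\sem A_\rho$. By Lemma~\ref{l:frame}, it suffices to show $c*f\in\sem C_\rho$ when $c$ is a generating value of $\sem A_\rho$ or a name.

Every main successor of $c*f$ has the form $v[E']$, where $v$ is an immediate subderivation of $p$ with succedent $C$. We show that $(\rho',E')$ is an input for $v$, where $\rho'$ is $\rho$ or $\rho[e:=d]$ as in the observation. The assumption then gives $v[E']\in\sem C_\rho$. We also check that any side successor terminates. Together these give $c*f\in\sem C_\rho$.

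If $c$ is a name, $E'$ sends the new hypotheses to names, and these belong to every candidate of their type. The remaining checks are as follows.
\begin{itemize}
\item For $\vee_L$ and $\wedge_L$, take $\rho'=\rho$. If $c$ is a generating value, its components lie in the appropriate $\sem{A_i}_\rho$ by definition.

\item For $k=\impL(u',y.v)$, take $\rho'=\rho$. The assumption gives $u'[E]\in\sem{A_0}_\rho$. In particular $u'[E]$, which is the side successor when $c$ is a name, terminates. If $c=\impR(x'.u)[D]$ is a generating value, then $E'(y)=u[D,x':=u'[E]]\in\sem{A_1}_\rho$.

\item For $k=\Pi_L(t,y.v)$, take $\rho'=\rho$. If $c=\Pi_R(e.u)[D]$ is a generating value, then $E'(y)=u[D,e:=tE]\in\sem{Q\inst t}_\rho$ by Proposition~\ref{p:inst}(2).

\item For $k=\Sigma_L(e\,y.v)$, take $\rho'=\rho[e:=d]$ with $d$ chosen as follows. If $c=\Sigma_R(t,u)[D]$ is a generating value, Proposition~\ref{p:inst}(1) provides $d$ in the range of $Q$ with $|d|=tD=E'(e)$ and $E'(y)=u[D]\in\sem{Q\inst e}_{\rho'}$. If $c$ is a name, then $E'(e)$ is available for $Q|\rho|$. Since $\cI(Q,\rho)$ is a family, $E'(e)=|d|$ for some $d$ in the range of $Q$.\qedhere
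\end{itemize}
\end{proof}

\begin{thm}[Computability]\label{t:computable}
Every proof is computable over every wellfounded tree $V$.
\end{thm}

\begin{proof}
Suppose a proof fails on some input. Iterating Lemma~\ref{l:reflect} gives an infinite branch with constraints $\cO_i$ and valuations $\rho_i$ faithful to them, such that $\rho_{i+1}$ agrees with $\rho_i$ on $\cO_i$. So each ordinal variable on the branch receives a single size. A descending chain on the branch then gives an infinite $\prec$-descending sequence of sizes, which is impossible.
\end{proof}

\begin{rem}
The theorem of \cite{Enq26} corresponds to the name-free part of this argument. Let $V$ consist of the root alone, discard all states containing names, and drop the requirement that generating values terminate. Then $\overline W$ is the set of states that reduce silently to a member of $W$, and Definition~\ref{d:sem} becomes Enqvist's predicate, transcribed to closures and extended to our language. The proof above still applies, since Lemma~\ref{l:reflect} uses termination only when $c$ is a name.
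\end{rem}

\subsection{Cut elimination}\label{s:cutelim}

We now let $V$ vary, and obtain our main result.

\begin{thm}[Cut elimination]\label{t:cutelim}
Every proof $u$ of a sequent $\cO;\Gamma\vdash A$ is productive, and $\nf(u)$ is a valid cut-free derivation of the same sequent.
\end{thm}

\begin{proof}
Consider an infinite path of the run of $u$, with states $s_0=u[E_0],s_1,s_2,\dots$. Let $V$ be the union of the constraints of the sequents on this path. We claim that $V$ has an infinite branch.

Suppose not. Then the preceding definitions and results apply to $V$. Each ordinal eigenvariable introduced on the path is a child in $V$ of the bound of its principal formula, so it is available for that formula. Hence each $s_{i+1}$ is a successor of $s_i$, and $s_0$ is not terminating.

On the other hand, let $\rho_0$ send each variable of $\cO$ to itself, regarded as a size, and each propositional variable $X$ to some candidate of type $X$. This valuation is faithful, because $\cO$ is a subtree of $V$, and $|\rho_0|$ is the identity. As $E_0$ sends hypotheses to names, $(\rho_0,E_0)$ is an input for $u$. Theorem~\ref{t:computable} gives $s_0\in\sem A_{\rho_0}$, so $s_0$ is terminating. This contradiction proves the claim.

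Constraints are finite and grow only at output steps, so the path has infinitely many output steps. Thus $u$ is productive. Every infinite branch of $\nf(u)$ comes from an infinite path of the run with the same constraints, and by the claim it has a descending chain.
\end{proof}

The normalization theorem for finite data in \cite{Enq26} corresponds to the following special case, in which the cut formulas may now come from the whole language.

\begin{cor}
Let $A$ be a closed formula built from $\top$, $\vee$, $\wedge$, variables and $\mu^\infty$. Every proof of $\vdash A$ with trivial constraint has a finite normal form.
\end{cor}

\begin{proof}
A cut-free derivation of this sequent has no rule with an eigenvariable. If it is valid, it therefore has no infinite branch, and it is finite by K\"onig's lemma.
\end{proof}

\section{Comparison with thread conditions}\label{s:threads}

A formula is \emph{plain} if it has no quantifiers, all its bounds are $\infty$, and each fixpoint variable occurs only positively in the body of its binder. We then omit the bounds. A \emph{plain sequent} has plain formulas and trivial constraint. A \emph{plain derivation} is built from plain sequents by our rules, except that all four fixpoint rules simply replace $\eta X.A$ by $A[\eta X.A/X]$. Reduction, productivity and normal forms are defined for plain derivations by ignoring ordinal terms.

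A quantifier-free derivation with positive fixpoints has a plain \emph{erasure}, obtained by dropping the constraints and replacing every bound by $\infty$.

\subsection{Progressing threads}

Along a branch we identify formula occurrences that are carried unchanged from conclusion to premiss. A \emph{thread} is a sequence of occurrences in which consecutive members are the principal formula and a minor formula of an inference on the branch. It determines a walk in the syntax tree of its first formula. The walk moves from a node to a child, and \emph{jumps} to the binder whenever it reaches a bound variable. By positivity, a given node is always visited on the same side of the sequent.

An infinite walk eventually stays within the subtree of the outermost binder that it visits infinitely often. The thread \emph{progresses} if this binder is a $\mu$ on the left or a $\nu$ on the right. A plain derivation is \emph{progressing} if each infinite branch has a progressing thread. This is the usual trace condition.

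The \emph{identity expansion} of a plain derivation corecursively replaces each identity axiom on a compound formula by the left and right rules for its main connective, followed by identity axioms for the components. An infinite branch within an expanded axiom carries two threads with the same walk on opposite sides, and one of them progresses. So expansion preserves progress.

The next proposition is an instance of the known relationship between threads and ordinal annotations (compare \cite{SD03,AEL24}). We give the proof for our setting.

\begin{prop}\label{p:threads}
Let $S$ be a plain sequent.
\begin{enumerate}
\item The identity expansion of a progressing derivation of $S$ is the erasure of a proof of $S$.
\item The erasure of a cut-free proof of $S$ is progressing.
\end{enumerate}
\end{prop}

\begin{proof}
Both parts use the following consequence of the definition of $Q\inst t$. If a walk starts at a binder or reaches it from its parent, the bound is the one that binder has in the first formula. If the walk reaches the binder by a jump, the bound is the term used at the previous unfolding of that binder, and the walk has stayed within the binder's subtree since then.

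(1) Annotate the expanded derivation from the root upwards. Use fresh eigenvariables for $\mu_L$ and $\nu_R$, the witness $\infty$ for $\mu_R$ and $\nu_L$, and plain cut formulas. By positivity, every $\mu$ in a positive position of a sequent and every $\nu$ in a negative position keeps the bound $\infty$. So $\infty$ is always a legitimate witness. The identity axioms contain no fixpoints and remain correct. On a progressing thread, all sufficiently late visits to the outermost recurring binder are jumps. Each of them introduces a child of the eigenvariable introduced at the preceding visit, which gives a descending chain.

(2) All formulas in a cut-free proof of $S$ are quantifier-free with positive fixpoints, so the erasure is defined. On an infinite branch, validity gives variables $b_0,b_1,\dots$ with $b_{i+1}$ a child of $b_i$. Each $b_i$ is introduced by a unique inference $\mu_L$ or $\nu_R$ on the branch. Let $o_i$ be its principal occurrence, so that $o_{i+1}$ has bound $b_i$.

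As there are no cuts, $o_{i+1}$ is reached by a unique finite thread from $S$. All bounds in $S$ are $\infty$, so this thread ends with a jump, and $b_i$ is the term used at the previous unfolding of the same binder. That unfolding took place on the same side, so it had $b_i$ as its eigenvariable and $o_i$ as its principal occurrence. Thus the thread to $o_{i+1}$ extends the thread to $o_i$ without leaving the subtree of this binder. The union of these threads progresses.
\end{proof}

\begin{cor}\label{c:same}
For a plain sequent $S$, the erasures of normal forms of proofs of $S$ are, up to identity expansion, exactly the cut-free progressing derivations of $S$. In particular, the following are equivalent: $S$ has a proof; $S$ has a progressing derivation; $S$ has a cut-free progressing derivation.
\end{cor}

\begin{proof}
Combine Theorem~\ref{t:cutelim} with Proposition~\ref{p:threads}, and recall that a cut-free proof is its own normal form.
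\end{proof}

The equivalence of the last two conditions recovers cut admissibility for the intuitionistic trace condition, known from \cite{Sau23}. Their equivalence with the first shows that ordinal variables, both kinds of quantifiers and non-positive fixpoints are together conservative over it.

The corollary answers Enqvist's two questions if representation means having the same normal form up to identity expansion. Every proof of a plain sequent then represents a derivation whose threads need not bounce at all. Conversely, every plain derivation with a progressing normal form is represented by a proof. Having such a normal form is what \cite{BDKS22} establishes for bouncing threads in linear logic.

\subsection{Bouncing threads}

The answers change if representation has to respect the cuts. Since bouncing threads are defined for linear logic, we use only \emph{multiplicative} plain derivations. These involve only $\wedge$, $\to$ and fixpoints, and use each hypothesis exactly once. Reading $\wedge$ as tensor and $\to$ as linear implication, and keeping in each context only the hypotheses used above it, we obtain pre-proofs in the sense of \cite{BDKS22}.

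We recall the condition from Section~4 of that paper. A \emph{pre-thread} follows formula occurrences up and down a derivation. It turns downwards by crossing an identity axiom and upwards by crossing a cut. Its \emph{weight} records these turns as $\mathsf A$ and $\mathsf C$. An upward step to a left component, a right component or an unfolding is recorded as $\mathtt l$, $\mathtt r$ or $\mathtt i$, and the reverse steps as $\bar{\mathtt l}$, $\bar{\mathtt r}$ or $\bar{\mathtt i}$. We suppress the steps that merely carry a side formula. Let
\[
\mathcal B::=\mathsf C\mid\mathcal B\,\mathsf A\,\mathcal B\mid\bar x\,\mathcal B\,x\qquad(x\in\{\mathtt l,\mathtt r,\mathtt i\}).
\]
A \emph{bouncing thread} is a pre-thread whose weight is a concatenation of \emph{visible} letters $\mathtt l,\mathtt r,\mathtt i$ and \emph{hidden} words from $\mathsf A\mathcal B$. A derivation is \emph{bouncing valid} if from every infinite branch there starts a bouncing thread whose visible steps are infinite in number, lie on that branch, and satisfy the progress condition.

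\begin{prop}\label{p:notbouncing}
The erasure of the proof $u_\infty$ of Section~\ref{s:example} is multiplicative and not bouncing valid.
\end{prop}

\begin{proof}
Each hypothesis is used once. There are no identity axioms, so bouncing threads have no hidden parts and are ordinary threads. On the branch that takes the left premiss of every cut, only succedents are ever principal, and each cut replaces the succedent by a new cut formula. So this branch has no infinite thread.
\end{proof}

For the other direction, Enqvist asks how much syntax is needed to make the ordinal reasoning in bouncing thread proofs explicit. We show that a single cut may have to convey one of uncountably many incompatible pieces of information. Put
\[
T=\nu X.X,\qquad U=T\to T,\qquad F=U\to(U\to U),\qquad K=\nu Y.F\wedge Y.
\]

\begin{thm}\label{t:family}
There are multiplicative derivations $\srv_I$ of $\vdash K$ and $\cl_I$ of $h:K\vdash T$, for $I\subseteq\mathbb N$, such that $\cut(\srv_I,h.\cl_J)$ is bouncing valid and productive if $I=J$, and is not productive if $I\neq J$.
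\end{thm}

\begin{proof}
Let $I_n=1$ if the exponent of $2$ in $n+1$ belongs to $I$, and $I_n=0$ otherwise. If $I\neq J$, then $I_n\neq J_n$ for all $n$ in some infinite arithmetic progression.

We write $\lambda$ for $\impR$ and $x$ for $\id(x)$. The term $g(u_1,\dots,u_m)$ stands for $m$ successive inferences $\impL$, starting from $g$, with first premisses $u_1,\dots,u_m$ and followed by an identity axiom. Similarly $\out^n(x)$ stands for $n$ successive inferences $\nu_L$, starting from $x:T$ and followed by an identity axiom. Define
\begin{align*}
\mathsf{comp}_j&=\lambda g_0.\lambda g_1.\lambda x.\,g_j(g_{1-j}(x)),\\
\srv^n&=\nu_R\bigl(\wedge_R(\mathsf{comp}_{I_n},\srv^{n+1})\bigr),\\
\cl^n(h,x)&=\nu_R\bigl(h\cdot\nu_L(y.\,y\cdot\wedge_L(g\,h'.\,g(w_0,w_1,x)))\bigr),
\end{align*}
where in the last line
\[
w_{J_n}=\lambda x'.\cl^{n+1}(h',x'),\qquad w_{1-J_n}=\lambda x'.\out^n(x').
\]
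Finally let $\srv_I=\srv^0$ and $\cl_J=\cut(\nu_R(\nu_R(\cdots)),x.\cl^0(h,x))$. At stage $n$ the server composes the client's two functions, and the recursive call ends up outermost exactly when $I_n=J_n$.

\medskip\noindent\textbf{Bouncing validity.}
Let $I=J$. There are three infinite branches. Those through the server and through $\nu_R(\nu_R(\cdots))$ have ordinary progressing threads. The third passes through all the $\cl^n$.

Fix $n$ and put $j=I_n$. In the unfolding of $K$, the $n$th copy of $F$ has address $(\mathtt{ir})^n\mathtt{il}$. The result type of this copy and the result type of its argument $g_j$ have addresses
\[
p=(\mathtt{ir})^n\,\mathtt{il}\,\mathtt{rrr}\qquad\text{and}\qquad q=(\mathtt{ir})^n\,\mathtt{il}\,\mathtt r^j\mathtt{lr}.
\]
Write $\bar p$ and $\bar q$ for the corresponding downward words. From the succedent of $\cl^n$, take the visible step through $\nu_R$, and then proceed as follows.
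\begin{itemize}
\item Carry the succedent up to the final axiom of $g(w_0,w_1,x)$ and cross it. Descend along $\bar p$ to the cut on $K$, cross it, and ascend along $p$ in the server. This reaches the succedent of the body of the $n$th component $\mathsf{comp}_j$.
\item Carry that succedent up to the final axiom of the outer application of $g_j$ and cross it. Descend along $\bar q$, cross the cut again, and ascend along $q$ in the client. This reaches the succedent of the body of $w_j$, which is $\cl^{n+1}$ because $j=J_n$.
\end{itemize}
The detour has weight $\mathsf A\,(\bar p\,\mathsf C\,p)\,\mathsf A\,(\bar q\,\mathsf C\,q)\in\mathsf A\mathcal B$. Concatenating these segments over all $n$ gives a bouncing thread whose visible steps are right unfoldings of $T$ on the third branch.

\medskip\noindent\textbf{Productivity.}
No names occur in the run of $\cut(\srv_I,h.\cl_J)$. Say that a name-free closure $c$ of type $T$ \emph{yields} $u[E]$ if it reduces silently to $\nu_R(u)[E]$. Let $\tau(c,m)$ be the total number of silent steps in $m$ successive yields starting from $c$, and let it be infinite if there are not that many. A closure \emph{of stage $n$} is one of the form $\cl^n(h,x)[E]$ with $E(h)=\srv^n[D]$. The initial state reduces to a closure $c_0$ of stage $0$, and the derivation is productive exactly when $\tau(c_0,m)$ is finite for all $m$.

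A closure $c_n$ of stage $n$ yields at once. The resulting closure reduces, in at least one step, to the body of $w_{I_n}$ with an environment.
\begin{itemize}
\item If $I_n=J_n$, this is a closure $c_{n+1}$ of stage $n+1$.
\item Otherwise it is $\out^n(x')[E']$, where $E'(x')$ reduces to a closure $c_{n+1}$ of stage $n+1$. Its reduction performs $n$ successive yields of $E'(x')$, each in front of one frame, and then continues as the result.
\end{itemize}
In particular the derivation is productive if $I=J$. In general, put $\delta_n=0$ in the first case and $\delta_n=n$ in the second. If $m\geq2$ and $\tau(c_n,m)$ is finite, then
\[
\tau(c_{n+1},\,m-1+\delta_n)<\tau(c_n,m).
\]
Now let $I\neq J$. The sum $\sum_{l<n}\delta_l$ grows quadratically, so we can choose $m_0$ such that $m_n=m_0-n+\sum_{l<n}\delta_l$ is at least $2$ for all $n$. If $\tau(c_0,m_0)$ were finite, the numbers $\tau(c_n,m_n)$ would decrease forever. Hence the derivation is not productive.
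\end{proof}

Consider now any method of annotating plain derivations. Let $L$ be the set of annotated versions of $K$, together with whatever constraints accompany them. For a plain derivation $u$ of $\vdash K$ or of $h:K\vdash T$, let $L(u)\subseteq L$ consist of the versions with which $u$ has an accepted annotation. The method is \emph{sound for composition} if $\cut(u,h.v)$ is productive whenever $L(u)\cap L(v)\neq\emptyset$.

\begin{cor}\label{c:nogo}
Suppose $L$ is countable and the method is sound for composition. Then for all but countably many $I$, the two premisses of the bouncing valid derivation $\cut(\srv_I,h.\cl_I)$ have no accepted annotations that agree on the cut formula.
\end{cor}

\begin{proof}
An element of both $L(\srv_I)\cap L(\cl_I)$ and $L(\srv_J)\cap L(\cl_J)$ makes $\cut(\srv_I,h.\cl_J)$ productive, so $I=J$ by Theorem~\ref{t:family}. These subsets of $L$ are therefore pairwise disjoint, and only countably many of them are nonempty.
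\end{proof}

\section{Conclusion}

Descending chains of ordinal variables guarantee full cut elimination, and the condition survives in the limit. This holds for arbitrary sequents of second-order intuitionistic logic with unrestricted fixpoints. The proof extends Enqvist's computability argument by letting the variables of the normal form serve as semantic ordinals. It also shows that, on plain sequents and up to identity expansion, ordinal variables accept more derivations with cuts than progressing threads do, but yield the same normal forms.

Two questions remain. We have treated one reduction strategy, whereas results for thread conditions such as \cite{BDS16} cover all fair multicut reductions, and we do not know whether that strengthening holds here. Also, Corollary~\ref{c:nogo} is a counting argument about arbitrary infinite derivations. It leaves open whether some countable extension of the ordinal syntax can annotate every \emph{cyclic} bouncing thread proof.

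\end{document}
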